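# Can black holes form at all during preheating?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that at weak coupling primordial black holes of any size are extremely unlikely to form during resonant preheating in the model $\lambda\phi^4/4+g^2\phi^2\chi^2/2$. The proof treats the full Einstein–scalar equations, with no symmetry, smoothing scale or collapse threshold. Let $\eta_b\propto\ln(1/\lambda)$ be the conformal time of backreaction, $\mu$ the largest Floquet exponent and $\alpha=1/140$. The probability that a Hubble volume contains a trapped surface before the time $\eta_b+\frac12\eta_b^\alpha$ is less than $\exp[-\exp(\frac12\mu\eta_b^\alpha)]$. This interval includes the resonance, its termination and a number of further oscillations that diverges as $\lambda\to0$. The same bound holds for an above-threshold density contrast at the Hubble scale, so the tail of that contrast is much thinner than the Gaussian usually assumed. Our estimate for the nonlinear stage holds for every nonnegative quartic polynomial potential. The results are asymptotic, and we do not evaluate their constants.

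## I. Introduction

Primordial black holes (PBHs) record the state of the universe on scales far below those seen in the microwave background [1]. Their energy redshifts more slowly than radiation, so a tiny initial abundance can conflict with observation. Over a wide range of masses, the fraction of the universe that collapses must be below about $10^{-20}$ [2]. To pass this test, a model must be safe in its rarest regions as well as in typical ones.

Preheating is a natural place to worry. Parametric resonance amplifies vacuum fluctuations until the density contrast is of order unity, and the fields then evolve nonlinearly [3–5].

In this paper we show that at weak coupling this process almost never produces a trapped surface. The proof rests on three observations. (1) The resonance forgets the seed amplitude logarithmically, so making it end early costs a doubly exponential factor in probability. (2) Once the fields are nonlinear, the energy flux through light cones allows them to grow only as a power of the elapsed time. (3) By then the Hubble rate is small compared with the oscillation frequency, so power-law growth takes many oscillations to disturb the metric. Until it does, space expands in every direction at every point, and this excludes trapped surfaces.

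The question has a long history. Green and Malik [6] argued that preheating over-produces PBHs, and Bassett and Tsujikawa [7] found that the answer depends on the assumed statistics. Suyama, Tanaka, Bassett and Kudoh [8] included rescattering through lattice simulations without metric perturbations. They extrapolated a $k^3$ spectrum to the Hubble scale, argued for Gaussianity from the central limit theorem, and concluded that PBHs are not over-produced. They later studied tachyonic preheating [9]. Torres-Lomas *et al.* [10] reopened the question, finding over-production from fitted non-Gaussian tails on subhorizon scales.

Numerical relativity has since been applied to the problem. No collapse was seen in planar simulations [11], in the three-dimensional simulations of Giblin and Tishue [12], or in gauge preheating [13]. Collapse has been found for some oscillon models [14] and for kinetic couplings [15]. Each simulation follows one realization at finite resolution, and so cannot bound events of probability $10^{-20}$. Mathematical stability theorems such as [16] concern backgrounds without a resonance. We know of no earlier bound on rare collapse during preheating that includes nonlinear gravity.

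We obtain such a bound by combining three known techniques: the control of high derivatives by a linear growth rate, as in Guo and Strauss [17]; Jörgens' light-cone estimate [18]; and the minimum principle for trapped surfaces [19]. What is new is the use of the first two to control the Einstein equations through the end of the resonance, and the probability bound that follows.

Section II describes the models and initial conditions. Section III proves the deterministic results. Section IV derives the probability bound and compares it with the Gaussian estimate. Section V discusses the role of metric perturbations, and Section VI is a summary.

## II. PBH formation by parametric resonance

### A. Abundance of PBHs

The usual estimate of the abundance is the probability that the density contrast $\delta_H$, smoothed over the Hubble scale, exceeds a threshold $\delta_c\simeq0.3$–$0.7$ [1,8]. For a Gaussian of variance $\sigma^2$ this gives

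$$
-\ln\beta\simeq\delta_c^2/2\sigma^2 . \tag{1}
$$

We use a geometric criterion instead. By a *closed trapped surface* we mean a compact spacelike two-surface without boundary on which both future null expansions are nonpositive. Marginally trapped surfaces are included. We define $\beta(T)$ as the probability that, in a region $\mathcal D_T$ containing a Hubble volume at conformal time $T$, the solution either breaks down or contains such a surface. This counts black holes of all sizes and shapes.

### B. Models of parametric resonance

We set $8\pi G=1$ and consider canonical, minimally coupled fields $\boldsymbol\phi$ with potential $V\ge0$. The background is a flat, expanding Friedmann solution with scale factor $a(\eta)$ and density $\bar\rho$. Bars denote background values, primes denote $\partial_\eta$, dots denote proper time derivatives, and $\mathcal H=a'/a=aH$. We write

$$
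ds^2=a^2\gamma_{\mu\nu}dx^\mu dx^\nu,\qquad \gamma={\rm diag}(-1,1,1,1)+h,
$$

$$
u=a\boldsymbol\phi,\qquad U(u,\eta)=a^4V(u/a),\qquad D_\mu u=\partial_\mu u-\mathcal H\delta^0_\mu u .
$$

We choose harmonic coordinates for $\gamma$, so that its Christoffel symbols obey $\gamma^{\alpha\beta}\Gamma^\mu_{\alpha\beta}=0$. The Ricci tensor of the physical metric is then

$$
R_{\mu\nu}=-\tfrac12\gamma^{\alpha\beta}\partial_\alpha\partial_\beta h_{\mu\nu}+\tfrac12Q_{\mu\nu}+2\mathcal H\Gamma^0_{\mu\nu}-2(\mathcal H'-\mathcal H^2)\delta^0_\mu\delta^0_\nu-(\mathcal H'+2\mathcal H^2)\gamma^{00}\gamma_{\mu\nu},
$$

where $Q$ is quadratic in $\partial h$, with coefficients smooth in $h$. Einstein's equations read $R_{\mu\nu}=a^{-2}(D_\mu u\cdot D_\nu u+U\gamma_{\mu\nu})$. For the background they give $\mathcal H'+2\mathcal H^2=U(\bar u)/a^2$ and $-2(\mathcal H'-\mathcal H^2)=|D_0\bar u|^2/a^2$. The exact equations of motion are therefore

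$$
\gamma^{\alpha\beta}\partial_\alpha\partial_\beta u=\partial_uU+\gamma^{00}\frac{a''}{a}u, \tag{2}
$$

$$
\gamma^{\alpha\beta}\partial_\alpha\partial_\beta h_{\mu\nu}=Q_{\mu\nu}+4\mathcal H\Gamma^0_{\mu\nu}-\frac{2}{a^2}\Sigma_{\mu\nu}, \tag{3}
$$

with

$$
\Sigma_{\mu\nu}=D_\mu u\cdot D_\nu u-D_\mu\bar u\cdot D_\nu\bar u+[U(u)+\gamma^{00}U(\bar u)]\gamma_{\mu\nu}.
$$

We use two standard facts about such systems [20]. First, data for $Z=(u-\bar u,h)$ in $H^4\times H^3(\mathbb R^3)$ determine a unique solution, which continues as long as this norm stays bounded and $h$ stays small. Second, this solution satisfies the Einstein–scalar equations in the domain of dependence of any region where the constraints and the gauge condition hold initially.

#### 1. Conformal models

Our main model is

$$
V=\frac\lambda4\phi^4+\frac{g^2}{2}\phi^2\chi^2,\qquad \kappa=g^2/\lambda\ \text{ fixed}. \tag{4}
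$$

A constant rescaling of the metric removes $\lambda$ from the classical equations, leaving $U=u_1^4/4+\kappa u_1^2u_2^2/2$. The action acquires a factor $1/\lambda$, so vacuum fluctuations have amplitude $\sqrt\lambda$.

The background is $\bar u=(f,0)$. We start at $\eta=1$ and normalize $a$ so that $a^4\bar\rho\to1/4$. We show below that $f$ approaches $F={\rm cn}(\eta-\eta_*,1/\sqrt2)$, for some phase $\eta_*$. The limiting mode equations are the Lamé equations

$$
y''+(k^2+cF^2)y=0,\qquad c=3\ \text{ or }\ c=\kappa . \tag{5}
$$

Let $\mu$ be the supremum of their Floquet exponents. It is positive, since $c=3$ has an instability band, and $\mu\simeq0.24$ for the values $\kappa=2$ and $50$ studied in [8] (see [4]). We define the backreaction time by

$$
\sqrt\lambda\,e^{\mu\eta_b}=1 . \tag{6}
$$

#### 2. Massive inflaton and other models

For the nonlinear stage we allow any number of fields and any nonnegative polynomial potential of degree at most four. This includes $V=\frac12m^2\phi^2+\frac12g^2\phi^2\chi^2$ and the usual hybrid potentials.

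### C. Initial conditions

For model (4) we give smooth data satisfying the constraints at $\eta=1$, on the cube $|x^i|\le L=4T$. We take $h_{0\mu}=0$ there and fix $h'_{0\mu}$ by the gauge condition. The size of the data is

$$
d=\|Z\|_{H^4}+\|Z'\|_{H^3}.
$$

We extend the data to $\mathbb R^3$ with compact support, which increases $d$ by at most a fixed factor, and solve (2) and (3) on all of space. While $h$ is small, the domain of dependence of the cube includes

$$
\mathcal D_T=\{1\le\eta\le T,\ |x^i|\le4T-2(\eta-1)\}.
$$

Since $1/\mathcal H(T)\approx T$, this region contains a Hubble volume at the final time.

Section III needs no statistics. In Section IV we adopt the standard classical description of the vacuum [5], in the following form. The data are determined by a centered Gaussian field $\xi$, and for some Hilbert norm and some fixed $\nu$,

$$
\langle\|\xi\|^2\rangle\le\lambda L^\nu,\qquad d\le L^\nu\|\xi\|\quad\text{whenever }\ \|\xi\|\le L^{-\nu}. \tag{7}
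$$

This allows seeds in both fields and in the metric, with any spectra compatible with (7).

The constraints can be solved exactly within this class. Let $\xi=(\chi,\dot\chi)\in H^4\times H^3$ have the vacuum spectrum with an ultraviolet cutoff, so that $\langle\|\xi\|^2\rangle=O(\lambda L^3)$. Take $h_{ij}=0$ and $\phi=\bar\phi$, at a moment when $\dot{\bar\phi}\ne0$. The momentum constraint $\partial_j(K^j{}_i-K\delta^j_i)=\dot\chi\,\partial_i\chi$ is solved by

$$
K^j{}_i-K\delta^j_i=\delta^j_i\Big(-2H+\int_0^{x^i}\dot\chi\,\partial_i\chi\,dx^i\Big)\qquad\text{(no sum)}.
$$

The Hamiltonian constraint then fixes $\dot\phi$ algebraically. Both corrections are $O(L\|\xi\|^2)$ in $H^3$, so (7) holds with $\nu=4$ for large $L$.

## III. Analytic results

Throughout, $\alpha=1/140$. The letter $C$ denotes constants that may depend on the model and the background, but not on $T$, $\lambda$ or the perturbation. We write $x\asymp y$ when $x/y$ lies between two positive constants.

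### A. Conformal models

**Result 1.** *For $T$ sufficiently large, all data with*

$$
d\le e^{-\mu(T-T^\alpha)} \tag{8}
$$

*have a solution throughout $\mathcal D_T$. This solution obeys $|h|+|\partial h|\le CT^{-3/2}$ and contains no closed trapped surface.*

Linear theory would amplify such data to a size of about $e^{\mu T^\alpha}$, so this is not a statement about small perturbations. We divide the evolution at

$$
\eta_1=T-\Delta,\qquad \Delta=2T^\alpha ,
$$

and treat the two stages separately.

#### 1. The background

We need the familiar radiation-like behavior [4] with error terms:

$$
a\asymp\eta,\qquad \mathcal H\asymp\frac1\eta,\qquad \frac{a''}{a}=O(\eta^{-2}),\qquad f=F+O(\eta^{-1}),\qquad f'=O(1). \tag{9}
$$

We drop bars in this derivation. The density obeys $\dot\rho=-3H\dot\phi^2$, and the only solution with $\dot\phi\equiv0$ is $\phi=0$. Hence $\rho\to0$ by LaSalle's principle. Set $z=\phi\dot\phi/3H=O(\rho^{1/4})$. The equation $\ddot\phi+3H\dot\phi+\phi^3=0$ gives

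$$
\frac{d}{d\ln a}\big[\ln(a^4\rho)+z\big]=-\Big(3+\frac{\dot H}{H^2}\Big)z,\qquad 0\le3+\frac{\dot H}{H^2}\le3 .
$$

Since $z\to0$, we get $a\to\infty$ and $\rho=a^{-4+o(1)}$. The right side is then integrable, so $a^4\rho$ has a positive limit, which we have normalized to $1/4$. Thus $a'\to12^{-1/2}$. Also $f$ and $f'$ are bounded, because $a^4\rho=\frac12(f'-\mathcal Hf)^2+\frac14f^4$.

Next, $f''+f^3=(a''/a)f$, where $a''/a=[f^4-(f'-\mathcal Hf)^2]/6a^2$. The energy $E=\frac12f'^2+\frac14f^4$ tends to $1/4$ and satisfies

$$
E'=\frac{(\frac32f^4-2E)ff'}{6a^2}+O(\eta^{-3})=\Big[\frac{f^6/4-Ef^2}{6a^2}\Big]'+O(\eta^{-3}).
$$

Hence $E=1/4+O(\eta^{-2})$. The angle variable of the quartic oscillator therefore advances at its limiting frequency, up to an error $O(\eta^{-2})$. One integration completes (9).

#### 2. Norms and the energy inequality

For $1\le\ell\le\infty$ define

$$
\|v\|_k^2=\sup_y\sum_{|j|\le k}\int e^{-|x-y|/\ell}\,|\nabla^jv|^2\,d^3x .
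$$

For $\ell=\infty$ this is the ordinary Sobolev norm. The weight varies by a bounded factor on each unit cube. Applying the Sobolev and Moser inequalities cube by cube gives, uniformly in $\ell$,

$$
\sup|v|\le C\|v\|_2,\qquad \|vw\|_k\le C\|v\|_s\|w\|_k\quad(k\le s,\ s=2,3). \tag{10}
$$

For finite $\ell$, $\|v\|_k$ is at most $C\ell^{3/2}$ times the largest $H^k$ norm on a unit cube. For a polynomial $p$ of degree at most $r$ with bounded coefficients, and $k\le3$,

$$
\|p(u)\|_k\le C(1+\sup|u|)^{r-1}\big(\|u\|_k+\ell^{3/2}\big). \tag{11}
$$

Let $\partial$ denote the spacetime gradient, and suppose that $b=\|h\|_0+\|\partial h\|_3$ is small. If $\gamma^{\alpha\beta}\partial_\alpha\partial_\beta v=J$, then for $k\le3$

$$
\|\partial v(\eta)\|_k\le C\|\partial v(\eta_0)\|_k+C\int_{\eta_0}^\eta\Big[\Big(b+\frac1\ell\Big)\|\partial v\|_k+\|J\|_k\Big]d\tilde\eta . \tag{12}
$$

To obtain this, divide the equation by $\gamma^{00}$, apply $\nabla^j$, multiply by $\nabla^jv'$ and the weight, and integrate by parts. Derivatives of the weight give the term $1/\ell$. Derivatives of the coefficients, including commutators, give the term $b$ by (10).

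#### 3. The linear stage

Take $\ell=\infty$ and put $X_k=\|Z\|_{k+1}+\|Z'\|_k$. We claim that, for some constant $p$,

$$
X_3(\eta)\le C\,d\,\eta^pe^{\mu\eta} \tag{13}
$$

as long as $X_3\le1/T$ and $\eta\le T$. It is essential that the exponent is exactly $\mu$.

First consider (5) in the norm $[(1+k^2)|y|^2+|y'|^2]^{1/2}$. Over at most one period $P$ of $F^2$, the propagator is bounded uniformly in $k$. The monodromy matrix $\mathcal M$ has unit determinant, with eigenvalues $e^{\pm\theta}$ and $|{\rm Re}\,\theta|\le\mu P$. The Cayley–Hamilton theorem gives

$$
\mathcal M^n=s_n\mathcal M-s_{n-1},\qquad |s_n|=\Big|\sum_{j=0}^{n-1}e^{(n-1-2j)\theta}\Big|\le\frac{\sinh n\mu P}{\sinh\mu P}.
$$

The propagator over a time $\tau$ is therefore at most $Ce^{\mu\tau}$, uniformly in $k$.

Now let $w=u-\bar u$. Subtracting the background from (2) gives

$$
\gamma^{\alpha\beta}\partial_\alpha\partial_\beta w=\partial_uU(\bar u+w)+\gamma^{00}\partial_uU(\bar u)+\gamma^{00}\frac{a''}{a}w .
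$$

With $\Box=-\partial_\eta^2+\nabla^2$, we write this equation and (3) as

$$
\Box h=\mathcal R_h,\qquad \Box w-{\rm diag}(3,\kappa)F^2w+h_{00}(F^3,0)=\mathcal R_w . \tag{14}
$$

When $\mathcal R=0$, $h$ is a free wave and grows at most linearly in $H^1\times L^2$. By Duhamel's formula for $w$, the propagator of the whole left side of (14) is at most $Ce^{\mu\tau}$ in this norm.

Each term of $\mathcal R$ that is linear in $Z$ contains a factor $\mathcal H$, $a^{-2}$, $a''/a$ or $f-F$. All of these are $O(1/\eta)$ by (9). The remaining terms are at least quadratic, and the only ones with second derivatives have the form $O(h)\,\partial^2Z$. The equations and (10) give $\sup|\partial^2Z|\le CX_3$. Hence

$$
\|\mathcal R\|_0\le C(\eta^{-1}+X_3)X_0\le CX_0/\eta .
$$

Duhamel's formula and Gronwall's inequality, applied to $e^{-\mu\eta}X_0$, now give $X_0\le Cd\,\eta^Ce^{\mu\eta}$.

For the higher derivatives we return to the quasilinear equations. Their right sides obey

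$$
\|J\|_k\le\frac C\eta\|\partial Z\|_k+C\|Z\|_k .
$$

For $k\ge1$ we have $\|Z\|_k\le X_{k-1}$, and $b\le C/\eta$. So (12) gives

$$
X_k(\eta)\le C\eta^C\Big(d+\sup_{\tilde\eta\le\eta}X_{k-1}(\tilde\eta)\Big),\qquad k=1,2,3 .
$$

Three applications prove (13).

For data obeying (8) and $\eta\le\eta_1$, the right side of (13) is at most $CT^pe^{-\mu T^\alpha}$. By continuity, for large $T$ the solution exists up to $\eta_1$ and satisfies

$$
X_3\le T^{-2}. \tag{15}
$$

#### 4. The nonlinear stage

We state this step for a general potential, and allow matter inhomogeneities of order unity.

**Result 2.** *Fix $\Lambda\ge1$. Suppose that at a time $\eta_1$:*

1. *$U_1(u)=U(u,\eta_1)$ is a nonnegative polynomial of degree at most four, with coefficients bounded by $\Lambda$;*
2. *$a/T$ and $a^4\bar\rho$ lie between $1/\Lambda$ and $\Lambda$;*
3. *$Z$ and $Z'$ have compact support, and on every unit cube*

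$$
\|u\|_{H^4}+\|u'\|_{H^3}\le\Lambda,\qquad \|h\|_{H^4}+\|h'\|_{H^3}\le\Lambda T^{-7/4}.
$$

*Then, for $T$ sufficiently large depending only on $\Lambda$ and the number of fields, the solution of (2) and (3) exists for a further time $\Delta=2T^\alpha$. It obeys*

$$
|u|\le C\Delta^3,\qquad |\partial u|\le C\Delta^{33},\qquad |h|+|\partial h|\le CT^{-3/2}.
$$

Since $V\ge0$, we have $|\dot H|\le3H^2$. Both $a$ and $H$ therefore change by a relative amount $O(\Delta/T)$ over the interval. It follows that

$$
\mathcal H\asymp\frac1T,\qquad \frac1{a^2}+\Big|\frac{a''}{a}\Big|\le\frac C{T^2},\qquad |D_0\bar u|^2+U(\bar u)\le C,
$$

and that the coefficients of $U-U_1$ are $O(\Delta/T)$.

Take $\ell=\Delta$ in the norms, and assume that up to some time in the interval

$$
b\le T^{-3/2},\qquad \|u\|_0+\|\partial u\|_3\le N:=\Delta^{33}. \tag{16}
$$

Both inequalities hold strictly at $\eta_1$. We shall improve both.

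*Amplitude of the fields.* Divide (2) by $-\gamma^{00}$ and write it as

$$
\Box u=\partial_uU_1+G .
$$

By (10) and (16), $u$, $\partial u$ and $\nabla\partial u$ are bounded by $CN$. Hence $|G|\le CN^3\Delta/T$. Because $\Delta^{134}/T\to0$, we have

$$
\Delta\,\sup|G|\,\sup|u'|\le C,\qquad \Delta^2\sup|G|\le C. \tag{17}
$$

Fix a point $(\eta,x)$ and let $\tau=\eta-\eta_1\le\Delta$. Restrict the fields to its flat past light cone:

$$
v(y)=u(\eta-|y|,x+y),\qquad |y|\le\tau .
$$

The energy density $e=\frac12|u'|^2+\frac12|\nabla u|^2+U_1(u)$ satisfies

$$
e'-\partial_i(u'\cdot\partial_iu)=-G\cdot u' .
$$

Integrate this over the solid cone. The flux density through the cone is $e-u'\cdot\partial_ru=\frac12|\nabla v|^2+U_1(v)$, and the base carries energy at most $C\tau^3$. With (17),

$$
\int_{|y|\le\tau}\Big[\frac12|\nabla v|^2+U_1(v)\Big]d^3y\le C\Delta^3 . \tag{18}
$$

On $|y|=\tau$ we have $|v|\le C_0:=\sup|u(\eta_1)|$. Apply Hardy's inequality, $\int\psi^2/|y|^2\le4\int|\nabla\psi|^2$, to $\psi=\max(|v|-C_0,0)$. This gives

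$$
\int_{|y|\le\tau}\frac{1+|v|^2}{|y|^2}\,d^3y\le C\Delta^3 . \tag{19}
$$

Positivity of the potential implies

$$
|\partial_uU_1|^2\le C(1+|u|^2)\,U_1 . \tag{20}
$$

To see this, let $\varrho=1+|u|$. For $|s|\le\varrho$, Taylor's theorem gives

$$
0\le U_1(u+s)\le U_1(u)+s\cdot\partial_uU_1+C\varrho^2|s|^2 .
$$

Choose $s=-\partial_uU_1/(2C\varrho^2)$. This is admissible for $C$ large enough, since $\partial_uU_1=O(\varrho^3)$, and it yields (20).

Kirchhoff's formula reads

$$
u(\eta,x)=u_{\rm free}-\frac1{4\pi}\int_{|y|\le\tau}\frac{\partial_uU_1(v)+G}{|y|}\,d^3y .
$$

The free wave is at most $C\Delta$, and the $G$ term is bounded by (17). By (20) and the Cauchy–Schwarz inequality, the remaining term is at most a constant times the geometric mean of (18) and (19). Thus

$$
\sup|u|\le C\Delta^3 . \tag{21}
$$

This is Jörgens' argument [18], applied on a finite cone. It does not require the potential to confine every direction in field space, which matters because (4) is flat along $\phi=0$.

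*Derivatives of the fields.* Equation (21) gives $\|u\|_0\le C\Delta^{9/2}$. By (11), the right side of (2) obeys $\|J\|_k\le C\Delta^6(\|u\|_k+\Delta^{3/2})$. The Gronwall factor in (12) is bounded, because $(b+1/\Delta)\Delta\le2$. Taking suprema over time, we find

$$
\sup\|\partial u\|_k\le C\Delta^7\big(\sup\|u\|_k+\Delta^{3/2}\big).
$$

Since $\|u\|_k\le\|u\|_0+\|\partial u\|_{k-1}$ for $k\ge1$, each derivative costs a factor $\Delta^7$. Applying this for $k=0,1,2,3$ gives

$$
\|u\|_0+\|\partial u\|_3\le C\Delta^{9/2+28}=C\Delta^{65/2}\ll N . \tag{22}
$$

*The metric.* Equations (10), (11) and (21) give $\|\Sigma\|_3\le C(N^2+\Delta^9N)\le CN^2$. The right side of (3) therefore obeys

$$
\|J\|_3\le C(b+T^{-1})\|\partial h\|_3+CN^2/T^2 .
$$

The Gronwall factor is again bounded, so

$$
\|\partial h\|_3\le C\big(\Delta^{3/2}T^{-7/4}+\Delta N^2T^{-2}\big).
$$

One further time integration bounds $\|h\|_0$, and we obtain

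$$
b\le C\big(\Delta^{5/2}T^{-7/4}+\Delta^{68}T^{-2}\big)\ll T^{-3/2}, \tag{23}
$$

because $68\alpha<1/2$.

Equations (22) and (23) improve (16). By continuity (16) holds on the whole interval, and it prevents breakdown of the solution. This proves Result 2.

In the conformal model, (9) and (15) supply the hypotheses of Result 2. The solution therefore exists up to $\eta=T$, with $|h|+|\partial h|\le CT^{-3/2}$ throughout.

#### 5. Absence of trapped surfaces

In both stages $|\partial h|\ll\mathcal H$. The spatial components of the Hessian of $\eta$ in the physical metric are

$$
\nabla_i\nabla_j\eta=-\Gamma^0_{ij}+\mathcal H\gamma^{00}\gamma_{ij}=-\mathcal H\delta_{ij}+O(T^{-3/2}). \tag{24}
$$

They form a negative definite matrix.

We now use the minimum principle of [19]. Let $S$ be any closed spacelike surface, with mean curvature vector $\mathbf m$. At a point where $\eta$ is smallest on $S$, the surface is tangent to the time slice, and

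$$
0\le\nabla_S^2\eta={\rm tr}_S\nabla\nabla\eta+\mathbf m\cdot\nabla\eta .
$$

By (24), $\mathbf m\cdot\nabla\eta>0$ there. At this point $-\nabla\eta$ is a future timelike normal to $S$, so it is a sum $l_++l_-$ of future null normals. Their expansions are $\theta_\pm=-l_\pm\cdot\mathbf m$, and

$$
\theta_++\theta_-=\mathbf m\cdot\nabla\eta>0 .
$$

Hence $S$ is not trapped. This completes the proof of Result 1. The same argument excludes closed trapped surfaces in the setting of Result 2.

### B. Massive inflaton models

Let $\Phi$ be the amplitude of a massive inflaton at some time $\eta_1$. Rescale the metric so that $m=\Phi$, and set $a(\eta_1)=T=1/\Phi$. Then

$$
U_1=\tfrac12u_1^2+2q\,u_1^2u_2^2,\qquad q=\frac{g^2\Phi^2}{4m^2},\qquad T\asymp\frac mH .
$$

Result 2 applies when $q$ is bounded at this time and $m/H$ is large. Starting from a nearly unperturbed metric, as in hypothesis 3, no trapped surface forms for a proper time of order $m^{-1}(m/H)^\alpha$. This holds however strongly the fields fragment.

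We do not obtain an analogue of Result 1 for this model. Its earlier, stochastic resonance [3] has no Floquet estimate of the kind used in (13).

Result 2 also applies to $V=V_0\hat U(\boldsymbol\phi/v_0)$, where $\hat U$ is a fixed nonnegative quartic polynomial, $T=1/v_0$ and $\bar\rho\asymp V_0$. For small $v_0$ it covers tachyonic preheating from start to finish, provided that this lasts less than $T^\alpha$ inverse masses.

## IV. Gaussianity

We return to the conformal model. If $\xi$ has covariance eigenvalues $\sigma_i^2$, with sum $\sigma_\xi^2$, then

$$
\big\langle e^{\|\xi\|^2/4\sigma_\xi^2}\big\rangle=\prod_i\big(1-\sigma_i^2/2\sigma_\xi^2\big)^{-1/2}\le\sqrt2 .
$$

Hence ${\rm Prob}(\|\xi\|>s)\le\sqrt2\,e^{-s^2/4\sigma_\xi^2}$. By (7), condition (8) holds whenever $\|\xi\|\le s=L^{-\nu}e^{-\mu(T-T^\alpha)}$. Using (6), we reach our main conclusion.

**Result 3.** *For all sufficiently large $T$,*

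$$
\beta(T)\le\sqrt2\,\exp\Big[-\frac{e^{2\mu(\eta_b-T+T^\alpha)}}{4(4T)^{3\nu}}\Big]. \tag{25}
$$

*In particular, for $\lambda$ sufficiently small,*

$$
\beta\big(\eta_b+\tfrac12\eta_b^\alpha\big)\le\exp\big[-\exp\big(\tfrac12\mu\eta_b^\alpha\big)\big]. \tag{26}
$$

Only the seeds are assumed Gaussian. Even if we drop this and keep just (7), Chebyshev's inequality gives $\beta\le(4T)^{3\nu}e^{-2\mu(\eta_b-T+T^\alpha)}$. This still tends to zero at the time in (26).

We should check that this time really lies beyond the end of the resonance. Suppose that $\mu$ is attained in the $\chi$ equation at $k=k_*$, and that the seed covariance near $k_*$ is at least a constant times $\lambda$. The linearized $\chi$ equation contains no metric perturbation. By (9), for $|k-k_*|\le1/\eta$ its transfer matrix over the $n$th period before time $\eta$ is $\mathcal M(k_*)+O(1/n)$.

In the eigenbasis of $\mathcal M(k_*)$, these matrices preserve the cone $|y_-|\le|y_+|$ for large $n$. They multiply $|y_+|$ by at least $e^{\mu P}(1-C/n)$. Integrating over these wave numbers gives

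$$
\langle u_2^2+u_2'^2\rangle_{\rm linear}\ge C^{-1}\eta^{-C}e^{2\mu(\eta-\eta_b)} .
$$

Together with (13), this shows that linear perturbations reach order unity at $\eta_b+O(\ln\eta_b)$. At the time in (26) the linear variance exceeds every power of $\eta_b$, whereas the true fields obey the power-law bounds of Result 2. The exponential growth has therefore been stopped by nonlinear effects.

We can now compare with the usual criterion. Let $\rho$ be the density seen by observers normal to the slices, and put $\epsilon=T^{-3/2}$. The Hamiltonian constraint is $2\rho={}^{(3)}R+K^2-K^i{}_jK^j{}_i$. Result 1 gives

$$
aK^i{}_j=\mathcal H\delta^i_j+O(\epsilon),\qquad a^2\,{}^{(3)}R=\partial_iY^i+O(\epsilon^2),
$$

where $Y^k=\gamma^{ij}\Gamma^k_{ij}-\gamma^{ik}\Gamma^j_{ij}=O(\epsilon)$ is built from the spatial metric. Average over a coordinate ball of radius $r$ and use the divergence theorem. The averaged density contrast obeys $|\delta_r|\le C\epsilon\,(1/r\mathcal H^2+1/\mathcal H)$, so

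$$
\min(1,r^2\mathcal H^2)\,|\delta_r|\le CT^{-1/2} \tag{27}
$$

for every such ball in $\mathcal D_T$.

In particular $|\delta_H|\le CT^{-1/2}$. For any fixed $\delta_c>0$ and large $T$, the bounds (25) and (26) thus also apply to ${\rm Prob}(\delta_H>\delta_c)$. Below the Hubble scale the contrast may be large, but the compactness $r^2\mathcal H^2\delta_r$ is small on every scale.

The $k^3$ spectrum of [8] gives $\sigma^2\propto\eta_b^{-3}$, for which (1) predicts $-\ln\beta\propto\eta_b^3$. In (26), $-\ln\beta$ exceeds every power of $\eta_b$. A Gaussian with any power-law variance therefore overestimates the tail at weak coupling. This is compatible with a Gaussian core, since the central limit theorem says nothing about such rare events.

## V. The effect of metric perturbations

The contrast in (27) depends on the slicing, as noted in [8], but the absence of trapped surfaces does not. Since $h$ is small, our time coordinate also measures proper time to a relative accuracy $O(T^{-3/2})$.

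The small exponent $\alpha$ comes from controlling the metric on arbitrarily short scales. If we neglect metric perturbations and ask only about $\delta_H$, as in [8], the same method reaches a fixed fraction of a Hubble time beyond $\eta_b$.

Set $h=0$ and $a\propto\eta$, so that $\Box u=\partial_uU$ and $\bar u=(F,0)$. Solutions exist for all time by the light-cone estimate [18], and (13) still holds. Fix $0<x<1$ and suppose that $d\le T^{-p-2}e^{-\mu(1-x)T}$. At $\eta=(1-x)T$ we then have $e=1/4+O(1/T)$ and $|u|\le C$.

Energy travels no faster than light. Up to time $T$, the energy in the ball $B$ of radius $T$ is therefore at most

$$
\mathcal E=|B|(1+x)^3\big[\tfrac14+O(1/T)\big].
$$

Integrating $u'$ in time gives $\mathcal H\|u\|_{L^2(B)}\le[x+O(1/T)]\sqrt{2\mathcal E}$ at $\eta=T$. The physical density is $a^4\rho=e-\mathcal Hu\cdot u'+\frac12\mathcal H^2|u|^2$, so

$$
\int_Ba^4\rho\;d^3x\le[1+x+O(1/T)]^2\,\mathcal E .
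$$

Hence

$$
1+\delta_H\le(1+x)^5+O(1/T).
$$

If $(1+x)^5<1+\delta_c$, the Gaussian inequality of Section IV gives, for large $T$,

$$
{\rm Prob}(\delta_H>\delta_c)\le\sqrt2\exp\big[-\lambda^{-1}T^{-C}e^{-2\mu(1-x)T}\big]. \tag{28}
$$

The exponent is $-\lambda^{-x+o(1)}$ at $T=\eta_b$, and $-\lambda^{-x^2+o(1)}$ at $T=(1+x)\eta_b$. One may take $x=0.05$ for $\delta_c=0.3$, and $x=0.11$ for $\delta_c=0.7$.

## VI. Summary and discussion

We have proved that, for the conformal model at weak coupling, black hole formation during preheating has doubly exponentially small probability. This strengthens the conclusion of [8] in three ways. It includes nonlinear metric perturbations, it covers all scales, and it replaces the extrapolated spectrum and the Gaussian hypothesis for $\delta_H$ by a bound on the tail. Unlike the simulations of [11–13], it applies to all but an explicitly bounded set of realizations.

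The result has a simple explanation. Collapse requires time, and the fields are nearly homogeneous until the resonance ends. A region can gain extra time $\Delta$ only if its seeds are larger by $e^{\mu\Delta}$, and Gaussian seeds pay a factor of roughly $\exp(-e^{2\mu\Delta})$ for this. A similar double exponential arises for late-nucleating regions in first-order phase transitions [21], by a different mechanism.

There are three limitations.

First, the results are asymptotic. We have not optimized $\alpha$ or evaluated the constants. At $\lambda=9\times10^{-14}$, where $\eta_b\simeq63$ for $\mu\simeq0.24$, our inequalities give no numerical bound on $\beta$, and simulations remain the available evidence.

Second, we treat the fields classically and control only the stated interval. We do not exclude later collapse, for example during a long matter-like era [22].

Third, the probability bound is proved for the conformal model only. For the massive model we have the deterministic Result 2, so we do not refute the numerical estimates of [10]. Equation (27) does show why a large subhorizon contrast need not signal collapse. The models in which collapse has been observed [14,15] have nonpolynomial potentials or kinetic couplings, and lie outside our hypotheses.

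Extending (13) to stochastic resonance, and bringing the constants down to realistic couplings, are the natural next steps.
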